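\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\size}{\operatorname{size}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Connected copies of the cubic connectedness locus around the tongues of double standard maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every tongue of the family $2x+a-(b/\pi)\sin(2\pi x)$ lies in a compact connected set of renormalizable parameters. Straightening maps this set bijectively onto the real cubic connectedness locus, and the bijection is never continuous. With complex parameters, every cubic polynomial with connected Julia set has a unique tuning of each type.
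\end{abstract}

\maketitle

\section{Introduction}

We consider the entire maps
\[
F_\lambda(z)=2z+a-\frac b\pi\sin(2\pi z),\qquad \lambda=(a,b)\in\C\times\C^*.
\]
For real $a$ and $0<b\le1$ they induce on $\R/\Z$ the double standard maps of Misiurewicz and Rodrigues \cite{MR}. Such a map has at most one attracting cycle on the circle. One point $x$ of this cycle shares its Fatou component with the critical points, and $\lim F_\lambda^n(x)/2^n \bmod 1$ is a periodic point of the doubling map, called the type. The tongue $T_\tau$ is the set of parameters of type $\tau$.

Dezotti \cite{D} proved that $T_\tau$ contains exactly one superattracting parameter and is connected. Banerjee, Buff, Canela and Epstein \cite{BBCE} showed that its tip is an ordinary cusp. Banerjee, Bhattacharyya and Mukherjee \cite{BBM} uniformized its interior, which is simply connected. Dezotti also observed Mandelbrot-like shapes attached to the tongues, and suggested that tricorns might appear. We extend his uniqueness and connectedness statements from the tongue to the whole renormalization locus around it, with no hyperbolicity assumption and no restriction $b\le 1$.

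Throughout, $\tau=\nu/(2^p-1)\in[0,1)$ has exact period $p$ under doubling, and
\[
G_\lambda=F_\lambda^p-\nu .
\]
Let $\cC$ be the set of polynomials $z^3+uz+v$ with connected Julia set. Let $\cC_\R$ be its real part, $\cC_+=\cC_\R\cap\{u\ge0\}$, and $\cH\subset\cC_+$ the set of those with a real attracting fixed point. Polynomial-like maps and hybrid conjugacies are as in \cite{DH}. A map is \emph{symmetric} if it commutes with complex conjugation. For $b>0$, the \emph{central} critical points of $F_\lambda$ are the solutions $\pm c$ of $\cos2\pi c=1/b$ with $|\re c|<1/4$.

\begin{defn}
$M_\tau$ is the set of $\lambda\in\R\times(0,\infty)$ for which $G_\lambda$ has a cubic-like restriction whose filled Julia set contains the central critical points. A straightening of $\lambda$ is a polynomial of $\cC_\R$ that is hybrid conjugate to such a restriction by a symmetric map, increasing on the real axis.
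\end{defn}

On $M_\tau$ we have $F_\lambda^n(c)/2^n\to\tau$, and adding $1$ to $a$ adds $1$ to this limit. So the sets $M_\tau$ embed disjointly in $\R/\Z\times(0,\infty)$.

\begin{thm}\label{main}
For every type $\tau$, each $\lambda\in M_\tau$ has exactly one straightening $\chi(\lambda)$, and $\chi:M_\tau\to\cC_\R$ is a bijection. It maps $M_\tau^+=M_\tau\cap\{b\le1\}$ onto $\cC_+$, and $T_\tau=\chi^{-1}(\cH)$. The sets $M_\tau$ and $M_\tau^+$ are compact and connected.
\end{thm}

Dezotti's superattracting parameter is $\chi^{-1}(z^3)$. The Mandelbrot and tricorn-like families of real cubics \cite{Mi,EY} thus all have counterparts at every tongue. Theorem \ref{tuning} and Proposition \ref{conn} give existence, uniqueness, compactness and connectedness for complex parameters too. One would like $\chi$ to be a homeomorphism, but this fails already among monotone circle maps.

\begin{thm}\label{disc}
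For every $\tau$, the bijection $\chi:M_\tau^+\to\cC_+$ is not continuous. Its inverse is discontinuous along an open arc of $\partial\cH$, except possibly on a discrete subset of that arc.
\end{thm}

For primitive renormalization of polynomials, bijectivity of straightening is due to Inou and Kiwi \cite{IK} and to Shen and Wang \cite{SW}. Their proofs use the basin of infinity, which our maps lack. We use instead an elementary estimate on continua (Section \ref{general}), which bounds a Thurston-type pullback (Sections \ref{deformation} and \ref{bounds}). The maximum principle then gives both existence and uniqueness (Section \ref{sectuning}), in the spirit of Avila and Lyubich's passage from bounds to contraction \cite{AL}. The connectedness argument in Section \ref{path} follows the scheme of \cite{SW}. Section \ref{secdisc} uses the fixed point index test of Inou and Mukherjee \cite{IM}. The idea of contradicting continuity by globalizing an analytic conjugacy comes from Inou \cite{I}; see also \cite{BE}.

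\section{General properties of $F_\lambda$}\label{general}

The critical points of $F=F_\lambda$ are $\pm c+\Z$, where $\cos2\pi c=1/b$. There is no finite asymptotic value \cite[\S1]{BBCE}, so $F$ and its iterates are branched coverings of $\C$. For a bounded set $X$, let $|X|$ be the larger of its width and its height.

\begin{lem}\label{size}
Let $X$ be a continuum containing opposite critical points $\pm c$ of $F$ (possibly $c=0$), and let $R=|F(X)|$. Then $|X|\le\frac23R+C_0$, where $C_0$ is an absolute constant. Moreover $|b|$ and $1/|b|$ are bounded in terms of $R$.
\end{lem}

\begin{proof}
Write $\re X=[x_-,x_+]$ and $w=x_+-x_-$. On the lines $\re z\in\frac14+\frac12\Z$ the function $\sin2\pi z$ is real, with alternating signs. So, if $w\ge1$, there are $z_\pm\in X$ with $|\re z_\pm-x_\pm|\le1$ and $\pm\re(F(z_\pm)-a-2z_\pm)\ge0$. This gives $R\ge2(w-2)$. In all cases $w\le R/2+2$.

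Put $\theta=2\pi c$. Then $F(\pm c)=a\pm(\theta-\tan\theta)/\pi$, so $|F-a|\le2R$ on $X$. Since $|\tan\theta|<2$ when $|\im\theta|\ge1$, we also get $|\im\theta|\le\pi R/2+2$. Hence $1/|b|=|\cos\theta|\le e^{\pi R/2+2}$. At a point of $X$ where $|\im z|$ takes its maximum $y$, the formula for $F$ yields
\[
\sinh 2\pi y\le\pi e^{\pi R/2+2}(2R+2w+2y).
\]
Thus $y\le R/3+O(1)$, which proves the bound on $|X|$. Finally, if $|b|\ge2$ then $|\sin\theta|\ge1/2$, so $|b|/2\pi\le2R+2|c|$.
\end{proof}

Let $O=\{2^j\tau+m: 0\le j<p,\ m\in\Z\}$.

\begin{lem}\label{uniqueK}
Suppose that $G=G_\lambda$ has a cubic-like restriction whose filled Julia set $K$ contains opposite critical points $\pm c$ of $F$. For $s=2^j\tau+m\in O$ put $K_s=F^j(K)+m$. Then the $K_s$ are pairwise disjoint. Any other such restriction has the same filled Julia set.
\end{lem}

\begin{proof}
We have $F(K_s)=K_{2s}$, and $K_s$ lies within a bounded distance of $s$. So $F^n/2^n\to s$ uniformly on $K_s$. This gives disjointness, and shows that $\pm c$ are the only critical points of $F$ at which the limit is $\tau$.

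Let $\tilde K$ be another such filled Julia set; it contains the same pair $\pm c$. By the maximum principle the limit is $\tau$ on $K\cup\tilde K$ with its holes filled. So some Jordan domain $V\supset K\cup\tilde K$ avoids every $K_s$ with $s\ne\tau$. The critical values of $G$ lie in $\bigcup K_s$. If $z$ is critical for $G$ and $G(z)\in V$, the limit at $z$ is therefore $\tau$. Also $F^j(z)=\pm c+m$ for some $0\le j<p$, whence $2^j\tau=\tau+m$ and $j=m=0$. Thus the component of $G^{-1}(V)$ containing $K\cup\tilde K$ covers $V$ with degree three.

It follows that $K\cap\tilde K$ is backward invariant under both restrictions. It contains a point that is exceptional for neither, since an exceptional point is superattracting and so interior to both sets. Hence it contains both Julia sets. As $K$ and $\tilde K$ are full, they are equal.
\end{proof}

\section{Deformation}\label{deformation}

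An orientation preserving homeomorphism of $\C$ is \emph{periodic} if it commutes with $z\mapsto z+1$. All isotopies and modifications below are periodic.

\subsection{Models}

For $P\in\cC$ let $K_P$ be the filled Julia set and $B_P$ the B\"ottcher map. We have $K_P\subset\{|z|\le2\}$ and $B_P(z)=z+O(1/z)$, uniformly in $P$. Fix a large $R_0$. Multiplying $B_P(z)-z$ by a fixed radial cutoff gives uniformly quasiconformal diffeomorphisms $\theta_P$ of $\C$, continuous in $P$, equal to the identity for $|z|\le R_0$ and to $B_P$ for $|z|\ge2R_0$. The map $\tilde P=\theta_P\circ P\circ\theta_P^{-1}$ equals $P$ near $K_P$ and $z^3$ for $|z|\ge3R_0$.

Put $r=2^{-p}/10$ and fix $\varepsilon$ with $\rho=\varepsilon^{-p/2}>3R_0$. For $s\in O$ let $D_s$ and $D_s'$ be the closed discs of centre $s$ and radii $r$ and $\varepsilon r$. Let $\cD$ and $\cD'$ be their respective unions, and put $\Gamma=\R\cup\cD$, $\Gamma'=\R\cup\cD'$. For $|\zeta|\le1$ define
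\[
f_0(s+\varepsilon r\zeta)=\begin{cases}2s+r\zeta^3&\text{if }s\in\tau+\Z,\\ 2s+r\zeta&\text{otherwise,}\end{cases}
\]
and let $f_0$ be affine on the intervals of $\R\setminus\cD'$. Then $f_0=2\tau+F_{0,1}\circ\varphi$ for a symmetric, piecewise analytic, bi-Lipschitz embedding $\varphi$ of $\Gamma'$. Extend $\varphi$ to a symmetric periodic quasiconformal map. The same formula then extends $f_0$ to $\C$.

If $s\in2^j\tau+\Z$ with $1\le j\le p$, we use on $D_s$ the increasing real affine chart in which $D_s'=\{|z|\le\rho\,\varepsilon^{j-p}\}$. In these charts $f_0:D_s'\to D_{2s}$ is $z^3$ if $s\in\tau+\Z$, and the identity otherwise. Replacing $z^3$ by $\tilde P$ defines the \emph{model} $f=f_P$. It is quasiregular and satisfies $f(z+1)=f(z)+2$.

The set $\cK$ of points whose orbits stay in $\cD'$ is a copy of $K_P$ in each chart. Along orbit segments in $\cD'$ the iterates of $f$ read as iterates of $\tilde P$, so their dilatations are uniformly bounded. Let $c_1,c_2$ be the critical points of $f$ in $D_\tau'$.

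The components of $f^{-1}(\cD)$ other than the $D_s'$ will be called \emph{spare discs}. They do not depend on $P$, and each is mapped homeomorphically. We use three standard topological facts (see \cite{FM}).
\begin{itemize}
\item[(T1)] Changing a homeomorphism inside the spare discs does not change its isotopy class rel $\cD'$.
\item[(T2)] Symmetric periodic homeomorphisms that agree on $\cD'$ are isotopic rel $\cD'$.
\item[(T3)] Let $Y$ be $\cD'$, or a $\Z$-invariant set that is finite modulo $1$. If periodic homeomorphisms fixing $Y$ pointwise converge locally uniformly to a homeomorphism, they are eventually isotopic to it rel $Y$.
\end{itemize}
The first two are the Alexander trick. The third is discreteness of the mapping class group.

\subsection{Pulling back}

A map $h$ is \emph{admissible} if it is periodic, quasiconformal, and $h(c_1)+h(c_2)=0$. It is \emph{hybrid} if in addition $\bar\partial h=0$ almost everywhere on $\cK$.

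\begin{lem}\label{pull}
For admissible $h$ there are a unique admissible map $\sigma h$ and a unique parameter $\lambda(h)=(a,b)$ with $F_{\lambda(h)}\circ\sigma h=h\circ f$. They satisfy
\begin{equation}\label{ab}
2a=h(f(c_1))+h(f(c_2)),\qquad 1/b=\cos(2\pi\,\sigma h(c_1)).
\end{equation}
If $h$ is hybrid, so is $\sigma h$. If $h$ and $k$ are isotopic rel $\cK$, so are $\sigma h$ and $\sigma k$, and $\lambda(h)=\lambda(k)$.

If $P=z^3+uz+v$ is real and $h$ is symmetric, then $\sigma h$ is symmetric, $a\in\R$, $b>0$, the points $\sigma h(c_i)$ are central, and $b\le1$ exactly when $u\ge0$.
\end{lem}

\begin{proof}
Let $\sigma h$ be the admissible map with the same Beltrami coefficient as $h\circ f$. Then $E=h\circ f\circ(\sigma h)^{-1}$ is entire and $E(z+1)=E(z)+2$. We argue as in \cite{D}. Outside a horizontal strip, $E$ is $F_{0,1}$ composed on both sides with quasiconformal maps. By H\"older continuity of these maps, the self-map of $\C^*$ induced by $E$ has essential singularities of finite order at $0$ and $\infty$. So $E(z)-2z$ is a Laurent polynomial in $e^{2\pi iz}$ with poles at $0$ and $\infty$. The orders of the poles add up to the number of critical points modulo $1$, which is two. These critical points are opposite, so $E'$ is even and $E=F_\lambda$. Formula \eqref{ab} follows.

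The hybrid property passes to $\sigma h$ because $f$ is holomorphic near $\cK$. Isotopies rel $\cK$ lift through the branched covering $f$, since $\cK$ is forward invariant and contains the critical values.

In the real case $\sigma h$ is symmetric by uniqueness. Put $c=\sigma h(c_1)$. If $u\ge0$ then $\bar c=-c$, so $0<b\le1$. If $u<0$ then $c$ is real and $F_\lambda$ decreases between $-c$ and $c$, so $b>1$ and $|c|<1/4$.
\end{proof}

\begin{defn}
A weak realization of $P$ is an admissible map $h$ such that $\sigma h$ is isotopic to $h$ rel $\cD'$. If $h$ is hybrid, it is a realization, and $\lambda(h)$ is a tuning of $P$ of type $\tau$.
\end{defn}

A weak realization conjugates $f$ to $F_{\lambda(h)}$ on $\cD'$. Hence $G_{\lambda(h)}$ has a cubic-like restriction onto the interior of $h(D_\tau)$, with filled Julia set $h(\cK\cap D_\tau)$. If $h$ is a realization, this restriction is hybrid conjugate to $P$.

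\subsection{Recovering the polynomial}

\begin{lem}\label{straight}
Let $h$ be periodic and quasiconformal, with $F_\lambda\circ h=h\circ f_0$ on $\partial\cD'$. Suppose that $h(D_\tau')$ contains opposite critical points of $F_\lambda$ whose orbits stay in $h(\cD')$. Then, for some $P\in\cC$, we can change $h$ inside $\cD'$ so that it is hybrid and conjugates $f_P$ to $F_\lambda$ on $\cD'$. If $h$ is symmetric, it remains so and $P$ is real.

In particular, the parameter of any weak realization is a tuning of some polynomial.
\end{lem}

\begin{proof}
By the argument principle, $F_\lambda:h(D_s')\to h(D_{2s})$ is proper, of the same degree as $f_0|_{D_s'}$. So $G_\lambda$ has a cubic-like restriction onto the interior of $h(D_\tau)$, with connected Julia set. Lifting $h|_{\cD\setminus\cD'}$ repeatedly gives a quasiconformal conjugacy $H$ from $f_0$ to $F_\lambda$, defined on $\{|z|>1\}$ in each chart.

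The straightening construction of \cite{DH}, with $z^3$ glued in by $H$, gives $P\in\cC$ such that, in the chart of $D_\tau$, the map $H\circ B_P$ extends over $K_P$ to a hybrid conjugacy. The construction respects symmetry. By univalent pullback, $H\circ B_P$ extends in all charts. Replace $h$ by $H\circ B_P\circ\theta_P^{-1}$ in every chart; this changes nothing off $\cD'$.

If the original $h$ was a weak realization, its lift changes only in $\cD'$ and in the spare discs. By (T1) the new map is a realization.
\end{proof}

\section{Bounds}\label{bounds}

Constants from now on may depend on $\tau$, but not on $P$.

\subsection{Size and separation}

For an interval $I$, let $\Gamma_I$ be the union of $I$ and the discs $D_s$ with $s\in I$. For admissible $h$ and $s<t$ in $O$, put
\[
\size(h)=|h(\Gamma_{[\tau,\tau+1]})|,\qquad d_h(s,t)=\operatorname{dist}\bigl(h(\Gamma_{(-\infty,s]}),h(\Gamma_{[t,\infty)})\bigr).
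\]
Define $\Gamma_I'$, $\size'$ and $d'$ in the same way with the discs $D_s'$. The set $f(\Gamma'_{[\tau,\tau+1]})$ lies in three consecutive translates of $\Gamma_{[\tau,\tau+1]}$. So Lemma \ref{size} gives
\begin{equation}\label{contract}
\size'(\sigma h)\le\tfrac23\size(h)+C_1,\qquad C_1=C_0+2.
\end{equation}

Put $S=3C_1+6$ and $N=4S+9$, and suppose $\size(h)\le S$. Then $\size'(\sigma h)\le S-2$. By the normalization, $|\sigma h(z)-z|\le2S+3$ on $\Gamma'$, and $\sigma h(\Gamma')$ lies in the strip $|\im z|\le S$. Since $b$ is bounded, $|F_{\lambda(h)}'|\le L$ on this strip for a constant $L\ge1$. Also $f$ maps $\Gamma'_{(-\infty,s]}$ into $\Gamma_{(-\infty,2s]}$ and $\Gamma'_{[t,\infty)}$ into $\Gamma_{[2t,\infty)}$. Therefore
\begin{equation}\label{sep}
d'_{\sigma h}(s,t)\ge d_h(2s,2t)/L,\qquad\text{and}\qquad d'_{\sigma h}(s,t)\ge2\ \text{ if }t-s\ge N.
\end{equation}

Let $\omega(x)=(x/(2N))^\gamma$, where $2^\gamma=2L$. We call an admissible map $h$ \emph{controlled} if $\size(h)\le S$ and $d_h(s,t)\ge\omega(t-s)$ whenever $0<t-s\le2N$. For such $h$ we obtain
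\begin{equation}\label{room}
\size'(\sigma h)\le S-2,\qquad d'_{\sigma h}(s,t)\ge2\omega(t-s)\quad(0<t-s\le2N).
\end{equation}

Fix a periodic quasiconformal map $\xi$ that shrinks each $D_s$ radially onto $D_s'$. We take it to be the identity on $\{|z|\le R_0\}$ in each chart and outside a small neighbourhood of $\cD$.

\begin{lem}\label{entry}
Iterating $h\mapsto\sigma h\circ\xi$ makes any admissible map controlled, after a number of steps bounded in terms of its dilatation.
\end{lem}

\begin{proof}
The initial size is bounded in terms of the dilatation. By \eqref{contract}, it falls below $S$ and stays there. By \eqref{sep}, the inequality for $d$ holds one step later for $N\le t-s\le2N$. Each further step halves the lower end of this range, and $t-s\ge2^{-p}$ always.
\end{proof}

\subsection{Dilatation}

Fix the square grid with vertices $\delta\Z^2$, where $1/\delta$ is an integer and $\delta<\omega(2^{-p})/100$. For a continuum $X$, take the union of the closed squares meeting the open $\delta$-neighbourhood of $X$ and fill its holes. The result $X^\square$ is a closed Jordan domain. It increases with $X$, and its boundary points lie at distance between $\delta$ and $3\delta$ from $X$.

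Two periodic homeomorphisms have the same \emph{outer class} if they send each $D_s$ to the same disc and their restrictions to $\overline{\C\setminus\cD}$ are isotopic, boundary points being free to slide.

\begin{lem}\label{step}
There are a constant $Q_1$ and a finite set $\cG$ of periodic quasiconformal maps, in distinct outer classes, with the following property. To each controlled $h$ one can assign a controlled $\hat h$ such that:
\begin{enumerate}
\item[(i)] $\hat h$ is isotopic to $\sigma h$ rel $\cD'$, satisfies $\hat h(D_s)=\sigma h(D_s')^\square$, and agrees off $\cD$ with an element of $\cG$;
\item[(ii)] the restriction of $\hat h$ to $\overline{\C\setminus\cD'}$ depends only on the isotopy class, rel boundary, of that of $\sigma h$;
\item[(iii)] the dilatation of $\hat h$ is bounded in terms of that of $h$; if $h$ is itself of the form $\hat k$, then $\hat h$ is $Q_1$-quasiconformal off $\cD'$.
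\end{enumerate}
\end{lem}

\begin{proof}
\emph{Enlarging the discs.} Put $\Delta_s=\sigma h(D_s')^\square$. For $s<t$, add to each of $\sigma h(\Gamma'_{(-\infty,s]})$ and $\sigma h(\Gamma'_{[t,\infty)})$ the polygons $\Delta$ of its discs. Before holes are filled, their distance drops by at most $6\delta$ and stays positive. Filling holes does not change it, because both sets are connected and unbounded. In particular the $\Delta_s$ are disjoint.

Precompose $\sigma h$ with a radial map that fixes $\cD'$ and shrinks each $D_s$ to a disc slightly larger than $D_s'$. Then expand the image of this disc onto $\Delta_s$ by a quasiconformal isotopy, fixing $\sigma h(D_s')$ and supported within $\delta$ of $\Delta_s$. The resulting map $h_1$ is isotopic to $\sigma h$ rel $\cD'$. The estimates \eqref{room} have lost at most $8\delta$, so $h_1$ is controlled.

\emph{Finiteness.} For consecutive $s<t$ in $O$ put $W_s=h_1(\Gamma_{[s,t]})^\square$. The other polygons $\Delta$ lie in two connected unbounded sets at distance more than $3\delta$ from $h_1(\Gamma_{[s,t]})$. So $W_s$ contains $\Delta_s$ and $\Delta_t$ and meets no other. As the size is bounded, there are finitely many possible families $(\Delta_s,W_s)$.

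In a disc with two holes, all simple arcs joining the holes are isotopic when their ends may slide. Hence two maps with the same family send the intervals of $\R\setminus\cD$ to isotopic arcs. These intervals cut $(\C\setminus\cD)/\Z$ into two punctured discs, so the two maps have the same outer class, by the Alexander method \cite[\S2.3]{FM}.

Let $\cG$ contain one map $h_1$ from each outer class that occurs, for any $P$ and $h$. Extending isotopies into collars, we see that $\sigma h$ is isotopic rel $\cD'$ to a homeomorphism equal off $\cD$ to some $g\in\cG$ with $g(D_s)=\Delta_s$. Such a map has the same size and distances $d$ as $g$, so it is controlled as soon as it is quasiconformal.

\emph{Interpolation.} Suppose that $h^\flat$ is periodic, $Q$-quasiconformal, and equal to $\sigma h$ off $f^{-1}(\cD)$. The boundary curves of the annuli $\Delta_s\setminus h^\flat(D_s')$ are parametrized uniformly quasisymmetrically by $g$ and $h^\flat$. They are at least $\delta$ apart, and their diameters are bounded above and below. Quasiconformal interpolation \cite[Chapter 2]{BF} gives a map $m$ equal to $h^\flat$ on $\cD'$ and to $g$ off $\cD$, with dilatation bounded in terms of $Q$.

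By (T1) and the finiteness step, $m^{-1}\circ h^\flat$ is isotopic rel $\cD'$ to a product $\vartheta$ of Dehn twists in the annuli $D_s\setminus D_s'$. The maps $m^{-1}\circ h^\flat$ lie in a compact family. By (T3), $\vartheta$ can be taken from a finite list depending on $Q$. The map equal to $\sigma h$ on $\cD'$ and to $m\circ\vartheta$ elsewhere then satisfies (i), and its dilatation off $\cD'$ is bounded in terms of $Q$.

For each class in (ii), choose a restriction satisfying (i) whose dilatation is within $1$ of the infimum. This defines $\hat h$. Taking $h^\flat=\sigma h$ proves the first part of (iii).

\emph{The uniform bound.} Let $h=\hat k$, so that $h=g_0$ off $\cD$ for some $g_0\in\cG$, and put $F=F_{\lambda(h)}$. It suffices to find $h^\flat$ with uniformly bounded dilatation. Off $f^{-1}(\cD)$, the map $\sigma h$ is locally $F^{-1}\circ g_0\circ f$. We use the same formula on each component of $f^{-1}(\cD)$ that is mapped homeomorphically.

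There remain $D_\tau'$ and its translates. Identify $D_{2\tau}$ with the closed unit disc. On $\sigma h(D_\tau')$ write $g_0^{-1}\circ F=\beta\circ\kappa$, where $\kappa$ is a quasiconformal map onto the disc, of dilatation at most that of $g_0$, and $\beta$ is a cubic Blaschke product fixing $0$. The two critical values of $F$ in question lie in $h(D_{2\tau}')$, at distance at least $\delta$ from $\partial g_0(D_{2\tau})$. So those of $\beta$ lie in a fixed smaller disc about $0$. Its preimage under $\beta$ is connected, contains $0$, and is surrounded by an annulus of definite modulus. Thus the zeros of $\beta$ lie in a fixed compact set.

On $\partial D_\tau'$ we have $\beta\circ\kappa\circ\sigma h=\zeta^3$, so $\kappa\circ\sigma h$ is uniformly bi-Lipschitz there. Extend it radially and compose with $\kappa^{-1}$. This completes $h^\flat$.
\end{proof}

\begin{rem}\label{sym}
For real $P$ and symmetric $h$, the lemma also holds with $\hat h$ and the elements of $\cG$ symmetric. Indeed the grid is symmetric, the enlargement and the interpolation can be done symmetrically, and by {\rm(T2)} no twist is needed.
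\end{rem}

\section{Tuning}\label{sectuning}

A \emph{chain} for $P$ is a sequence $(h_n)_{n\in\Z}$ of hybrid maps, of uniformly bounded dilatation, such that $\sigma h_n$ is isotopic to $h_{n+1}$ rel $\cD'$.

Chains with a given bound on the dilatation form a compact set for termwise locally uniform convergence. Indeed the parameters stay in a compact subset of $\C\times\C^*$, by Lemma \ref{size} and \eqref{ab}, so the equation defining $\sigma$ passes to the limit. The hybrid condition passes to the limit by weak convergence of derivatives, and the isotopy condition by (T3).

\begin{lem}\label{chains}
There is a constant $Q_0$ such that every $P\in\cC$ has a chain of $Q_0$-quasiconformal maps. Every chain agrees on $\cK$, term by term, with such a chain.
\end{lem}

\begin{proof}
Start at time $-l$ with the map $z\mapsto z-\tau$ or, for the second assertion, with the term $h_{-l}$ of the given chain. Apply the operation of Lemma \ref{entry} until the map is controlled, and then iterate $h\mapsto\hat h$. This gives hybrid maps $k_n$ for $n\ge-l$. In the second case $k_n$ is isotopic to $h_n$ rel $\cK$, by Lemma \ref{pull}.

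There is $l_0$, independent of $l$, such that for $n\ge l_0-l$ the map $k_n$ is $Q_1$-quasiconformal off $\cD'$ and
\begin{equation}\label{inner}
F_{\lambda(k_n)}\circ k_{n+1}=k_n\circ f\quad\text{on }\cD'.
\end{equation}
The dilatation of $k_{l_0-l}$ is bounded independently of $l$. Consider a point whose orbit first leaves $\cD'$ at time $j\le n+l-l_0$. By \eqref{inner}, the dilatation of $k_n$ there is that of $k_{n-j}\circ f^j$, which is at most a constant $Q_0$. At all other points it is bounded independently of $l$ and $n$, for the same reason.

Let $l\to\infty$ along a diagonal subsequence. The limit is a chain. Its terms are $Q_0$-quasiconformal off $\cK$ and hybrid, hence $Q_0$-quasiconformal.
\end{proof}

Fix a $\Z$-invariant set $\Sigma\subset\cK$ with one point in each disc.

\begin{lem}\label{rigid}
Any two chains for $P$ agree on $\cK$ and are isotopic rel $\Sigma$, term by term.
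\end{lem}

\begin{proof}
Let $(h_n)$ and $(k_n)$ be chains, and put $\phi_{n,j}=\sigma^jk_{n-j}\circ(\sigma^jh_{n-j})^{-1}$. By Lemma \ref{pull}, $\phi_{n,j}\circ h_n$ is isotopic to $k_n$ rel $\cK$, and
\[
F_{\lambda(k_n)}\circ\phi_{n+1,j+1}=\phi_{n,j}\circ F_{\lambda(h_n)}.
\]
So the $\phi_{n,j}$ have uniformly bounded dilatation. Along a diagonal subsequence of $l\to\infty$, the maps $\phi_{n,n+l}$ converge to maps $\phi_n$ satisfying the same relation. Moreover $\phi_n\circ h_n$ equals $k_n$ on $\cK$ and, by (T3), is isotopic to it rel $\Sigma$.

The Beltrami coefficients $\mu_n$ of the $\phi_n$ satisfy $\mu_{n+1}=F_{\lambda(h_n)}^*\mu_n$. For $t$ in a disc of radius slightly greater than $1$, let $\phi_n^t$ be the periodic map with coefficient $t\mu_n$ for which $h_n^t=\phi_n^t\circ h_n$ is admissible. Then $h_n^t$ is hybrid and $\sigma h_n^t=\phi_{n+1}^t\circ\sigma h_n$. So $(h_n^t)$ is a chain, holomorphic in $t$. It equals $(h_n)$ at $t=0$, and agrees with $(k_n)$ on $\cK$ at $t=1$.

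Fix $n$ and $z\in\cK$. By Lemma \ref{chains} and compactness, $|h_n(z)|$ attains its maximum over all chains. Apply the construction to a maximizing chain and any other chain. By the maximum principle $h_n^t(z)$ is constant. Hence all chains agree on $\cK$. For two arbitrary chains, $(h_n^t)_{0\le t\le1}$ is now an isotopy rel $\cK$ from $h_n$ to $\phi_n\circ h_n$, which finishes the proof.
\end{proof}

\begin{thm}\label{tuning}
Every $P\in\cC$ has exactly one tuning $\Lambda(P)\in\C\times\C^*$ of type $\tau$. All realizations of $P$ agree on $\cK$. One of them is $Q_0$-quasiconformal, and it can be taken symmetric if $P$ is real.
\end{thm}

\begin{proof}
A realization is a constant chain, so the uniqueness statements follow from Lemma \ref{rigid} and \eqref{ab}.

For existence, compare a chain $(h_n)$ with its shifts. The restriction $h_n|_\cK$, the isotopy class of $h_n$ rel $\Sigma$, and the map $F=F_{\lambda(h_n)}$ are independent of $n$. Put $K_s=h_n(\cK\cap D_s)$. By Lemma \ref{entry}, some controlled map $k_0$ is isotopic rel $\cK$ to a term of the chain. We may assume $k_0(D_s)\subset K_s^\square$. To arrange this, precompose with an isotopy rel $\cK$ that shrinks each $D_s$ towards $\cK\cap D_s$ and moves points radially while they are outside $D_s$. This preserves control.

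Put $k_{n+1}=\hat k_n$. Every $k_n$ is isotopic rel $\cK$ to a term of the chain. The polygon $k_{n+1}(D_s)$ is $X^\square$, where $X$ is the component of $F^{-1}(k_n(D_{2s}))$ containing $K_s$. Since $k_0(D_s)\subset K_s^\square\subset k_1(D_s)$, the polygons increase with $n$, and so they are eventually constant. The $k_n$ are isotopic rel $\Sigma$, so from then on they have the same outer class. Thus they agree off $\cD$ with a single element of $\cG$.

For such $n$, the map $(\sigma k_n)^{-1}\circ\sigma k_{n+1}$ is a periodic deck transformation of $f_0$ over $\C\setminus\cD$. It extends to a deck transformation of $f_0$ on $\C$, because $f_0$ is a homeomorphism or a cube on each remaining disc. Its conjugate by $\varphi$ is a translation preserving $F_{0,1}$, hence the identity. So $\sigma k_n=\sigma k_{n+1}$ off $f^{-1}(\cD)$. By (T1) and Lemma \ref{step}(ii), $k_n$ is eventually constant off $\cD'$.

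By \eqref{inner} and uniqueness of lifts, $k_n$ is eventually constant on each successive preimage of $\cD\setminus\cD'$ in $\cD'$. It is constant on $\cK$. The bounds in the proof of Lemma \ref{chains} show that $k_n$ converges to a hybrid $Q_0$-quasiconformal map, which is a realization by (T3). For real $P$ we use Remark \ref{sym} throughout, increasing $Q_0$ if necessary.
\end{proof}

\section{Real parameters and paths}\label{path}

\subsection{Real parameters}

\begin{prop}\label{real}
We have $\Lambda(\cC_\R)=M_\tau$ and $\Lambda(\cC_+)=M_\tau^+$. For $P\in\cC_\R$, the only straightening of $\Lambda(P)$ is $P$.
\end{prop}

\begin{proof}
Let $P=z^3+uz+v\in\cC_\R$. Applying Lemma \ref{pull} to a symmetric realization, we see that $\Lambda(P)\in M_\tau$, that $P$ is a straightening, and that $b\le1$ exactly when $u\ge0$.

If $P'$ is another straightening, Lemma \ref{uniqueK} gives a symmetric hybrid conjugacy from $P$ to $P'$, increasing on $\R$. By \cite[Chapter I]{DH} it agrees on $K_P$ with an affine conjugacy, which is $z\mapsto\pm z$. It preserves the upper half-plane and the order on $\R$, so the sign is $+$ and $P'=P$.

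It remains to show that each $\lambda\in M_\tau$ is a tuning of a real polynomial. Put $F=F_\lambda$. By Lemma \ref{uniqueK}, the filled Julia set $K$ is symmetric. Intersect the cubic-like restriction with its mirror image, keep the components containing $K$, and shrink. We get a restriction $U'\to U$ with symmetric analytic boundaries close to $K$. Insert $p-1$ nested domains between $U'$ and $U$ and pull them back along the cycle. This gives disjoint symmetric closed discs $\Delta_s$, and discs $\Delta_s'$ with $K_s\subset\Delta_s'\subset\operatorname{int}\Delta_s$ and $F(\Delta_s')=\Delta_{2s}$. The degree is three for $s\in\tau+\Z$ and one otherwise.

Each of these discs meets $\R$ in an interval. If $b>1$, then $\Delta_\tau'$ contains the segment between $-c$ and $c$. So in all cases $F$ increases on the intervals of $\R\setminus\bigcup\Delta_s'$. If $\Delta_s\cap\R$ lies to the left of $\Delta_t\cap\R$, the same is therefore true of $\Delta_{2s}$ and $\Delta_{2t}$: first for neighbours, then by transitivity. Iterating and dividing by $2^n$ gives $s<t$.

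We can thus choose a symmetric periodic quasiconformal map $h$ with $h(D_s)=\Delta_s$, $h(D_s')=\Delta_s'$ and $F\circ h=h\circ f_0$ on $\partial\cD'$. By Lemma \ref{straight}, we may assume that $h$ is hybrid and conjugates $f_P$ to $F$ on $\cD'$, for some real $P$.

By Lemma \ref{pull}, $F_{\lambda(h)}$ and $F$ have the same central critical values $a\pm(\theta-\tan\theta)/\pi$, where $\theta=2\pi c$. The quantity $(\theta-\tan\theta)^2$ is strictly increasing in $b>0$, as one sees from $\theta\in i\R$ for $b\le1$ and $\theta\in(0,\pi/2)$ for $b>1$. Hence $\lambda(h)=\lambda$.

On $\cD'$, both $h$ and $\sigma h$ now lift $h\circ f_P$ through $F$. They map $D_\tau'$ onto $\Delta_\tau'$ and agree at its rightmost real point, so they agree on $D_\tau'$. They therefore map the interval between $D_\tau'$ and $D_{\tau+1}'$ onto the same interval, on which $F$ is injective. So they agree on the real diameters of the other discs, and then on all of $\cD'$. By (T2), $h$ is a realization.
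\end{proof}

\subsection{Limits and paths}

Let $P_n\to P$ in $\cC$. After extraction, the realizations of $P_n$ given by Theorem \ref{tuning} converge to a map $h$, and $\Lambda(P_n)$ converges in $\C\times\C^*$. Since $f_P$ is continuous in $P$, (T3) gives:
\begin{equation}\label{limit}
h\text{ is a weak realization of }P,\qquad \lambda(h)=\lim\Lambda(P_n).
\end{equation}
If the $P_n$ are real, $h$ is symmetric.

\begin{prop}\label{conn}
The sets $\Lambda(\cC)$, $M_\tau$ and $M_\tau^+$ are compact and connected.
\end{prop}

\begin{proof}
Let $\mathcal A$ be $\cC$, $\cC_\R$ or $\cC_+$. We first check that $\mathcal A$ is compact and connected. By Branner and Hubbard \cite{BH}, the maximal escape rate $e(P)$ of the critical points is continuous and proper, and stretching, which multiplies $e$ by a given positive factor, acts continuously on cubic polynomials. Stretching preserves real polynomials and the sign of $u$. So it retracts $\C^2$, $\R^2$ and the half-plane $u\ge0$ onto their intersections with $\{e\le1/n\}$. Thus $\mathcal A$ is a nested intersection of continua.

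By Lemmas \ref{straight} and \ref{pull}, the parameter of a weak realization of $P\in\mathcal A$, assumed symmetric in the two real cases, lies in $\Lambda(\mathcal A)$. So \eqref{limit} shows that $\Lambda(\mathcal A)$ is compact.

Take $h$ as in \eqref{limit}. The Beltrami coefficient of $h^{-1}$ on $h(\cK)$ is invariant under $F_{\lambda(h)}$. Spread it to the preimages of $h(\cK)$ and extend it by zero, obtaining a periodic invariant coefficient $\mu$. Let $\phi^t$ integrate $t\mu$, with $\phi^t\circ h$ admissible. For $0\le t\le1$, the map $\phi^t\circ h$ is a weak realization of $P$, symmetric if $h$ is. For $t=1$ it is hybrid. Hence a path in $\Lambda(\mathcal A)$ joins $\lim\Lambda(P_n)$ to $\Lambda(P)$.

Consequently, if $\Lambda(\mathcal A)$ is split into two disjoint closed sets, their preimages in $\mathcal A$ are closed. One of them must be empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
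Only the identification of the tongue remains. If $P\in\cH$, symmetry puts both critical points in the immediate basin of the attracting fixed point, so $\Lambda(P)\in T_\tau$. Conversely, let $\lambda\in M_\tau\cap T_\tau$. The $G_\lambda$-orbits of $\pm c$ converge modulo $1$ to a real attracting point. They stay in $K$, which is disjoint from its integer translates, so they converge in $K$ and $\chi(\lambda)\in\cH$.

Thus $\Lambda(\cH)=M_\tau\cap T_\tau$, which is nonempty and closed in $T_\tau$. It is also open in $T_\tau$, since a cubic-like restriction whose critical points are attracted to a fixed point persists under perturbation. As $T_\tau$ is connected \cite{D}, we get $\Lambda(\cH)=T_\tau$.
\end{proof}

\section{Discontinuity}\label{secdisc}

Let $P_\alpha(z)=z+\alpha z^2+z^3$ with $\alpha\ne0$, identified by translation with its centred form. The index of the double fixed point $0$, that is, the residue of $dz/(z-P_\alpha(z))$, is $1/\alpha^2$. The set of $\alpha$ for which both critical points lie in the parabolic basin is open. It contains $(0,2)$: by symmetry when $\alpha<\sqrt3$, and otherwise because the basin contains $(-\alpha,0)$. Let $W$ be its component containing $(0,2)$. For $P_2=z(1+z)^2$, the critical point $-1$ maps to $0$ and the critical point $-1/3$ lies in the basin.

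For $\alpha\in W\cup\{2\}$ put $\lambda_\alpha=\Lambda(P_\alpha)$. Let $h_\alpha$ be the hybrid conjugacy from $P_\alpha$ to $G_{\lambda_\alpha}$ given by Theorem \ref{tuning}. Let $\iota(\alpha)$ be the index of the double fixed point $x_\alpha=h_\alpha(0)$.

\subsection{Dependence on the parameter}

\begin{lem}\label{hol}
If $\alpha_n\to\alpha$ in $W\cup\{2\}$, then $\lambda_{\alpha_n}\to\lambda_\alpha$, and $h_{\alpha_n}(z_n)\to h_\alpha(z)$ whenever $z_n\to z\in K_{P_\alpha}$. The functions $\lambda_\alpha$, $x_\alpha$ and $\iota$ are holomorphic on $W$.
\end{lem}

\begin{proof}
The Julia set of $P_\alpha$ has measure zero, as $P_\alpha$ is geometrically finite (see \cite[Theorem 3.9]{Mc}). The interior of $K_{P_\alpha}$ is the parabolic basin, and its compact subsets stay in the basin when $\alpha$ moves slightly. So every limit in \eqref{limit} is hybrid, and the uniqueness in Theorem \ref{tuning} gives the first assertion.

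A relation between the two critical orbits forces the difference of their Fatou coordinates to be an integer. This difference is unbounded as $\alpha\to2$, so relations occur only on a discrete subset of $W$. Near any other point $\alpha_0$, there are quasiconformal conjugacies $\psi_\alpha$ from $P_{\alpha_0}$ to $P_\alpha$, holomorphic in $\alpha$ and respecting B\"ottcher coordinates \cite[\S7]{McS}.

Transport their Beltrami coefficients by a realization $h$ of $P_{\alpha_0}$, spread them invariantly and periodically, and integrate. This gives normalized maps $\phi^\alpha$, holomorphic in $\alpha$. In each chart, precompose $\phi^\alpha\circ h$ with $\theta_{P_{\alpha_0}}\circ\psi_\alpha^{-1}\circ\theta_{P_\alpha}^{-1}$, which is the identity off $\cD'$. As in Lemma \ref{straight}, the result is a realization of $P_\alpha$. So $x_\alpha$ and, by \eqref{ab}, $\lambda_\alpha$ are holomorphic near $\alpha_0$. The excluded points are removable by continuity.
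\end{proof}

\subsection{Comparison of the indices}

\begin{prop}\label{index}
The function $\iota(\alpha)-1/\alpha^2$ does not vanish identically on $W$.
\end{prop}

\begin{proof}
Suppose that it does. We will extend $h_2$ from the immediate basin to an entire function, and then contradict Picard's theorem.

\emph{A curve of parameters.} For $\lambda$ near $\lambda_2$ let $x(\lambda)$ be the solution of $G_\lambda'(x)=1$ near $x_2$. Put $F=F_{\lambda_2}$. At $\lambda_2$, the derivative of $G_\lambda(x(\lambda))-x(\lambda)$ with respect to $a$ is
\[
\sum_{j=1}^p(F^{p-j})'(F^j(x_2))\ge1.
\]
Indeed, for $0<j<p$ the point $F^j(x_2)$ is real and lies outside the intervals where $F$ decreases, as these are contained in $K+\Z$. So the equation $G_\lambda(x(\lambda))=x(\lambda)$ defines a smooth complex curve $Y$ through $\lambda_2$. It contains $\lambda_\alpha$ for $\alpha\in W$ near $2$. The index is holomorphic on $Y$. By our assumption, its inverse square root is a holomorphic function on $Y$ that takes the value $\alpha$ at $\lambda_\alpha$.

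\emph{Fatou coordinates.} Use the coordinate $Z=-1/(\alpha z)$ for $P_\alpha$, and $\tilde Z=-2/\bigl(G_{\lambda_\alpha}''(x_\alpha)(z-x_\alpha)\bigr)$ for $G_{\lambda_\alpha}$. The indices being equal, the attracting ($+$) and repelling ($-$) Fatou coordinates of both maps can be normalized to have the same expansion
\[
Z-(1-\alpha^{-2})\log(\pm Z)+o(1),\qquad |\arg(\pm Z)|<3\pi/4,\quad Z\to\infty,
\]
uniformly for $\alpha$ near $2$ (see \cite{Sh}). As $h_\alpha$ is conformal on the basin, it reads in attracting coordinates as a translation by some $\kappa(\alpha)$. By Lemma \ref{hol}, $\kappa(\alpha)\to\kappa=\kappa(2)$ as $\alpha\to2$.

Let $y_\alpha=\alpha-2+O((\alpha-2)^2)$ be the critical value of $P_\alpha$ near $0$. As $\alpha$ increases to $2$ along the real axis, $Z(y_\alpha)\to+\infty$, and the expansion gives
\begin{equation}\label{kappa}
\tilde Z(h_\alpha(y_\alpha))-Z(y_\alpha)\longrightarrow\kappa.
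\end{equation}
Now $h_\alpha(y_\alpha)$ is the image under $G_{\lambda_\alpha}$ of a simple critical point. So the left side is the value at $\lambda_\alpha$ of a meromorphic function on $Y$. This function must be holomorphic at $\lambda_2$, with value $\kappa$. Hence \eqref{kappa} holds as $\alpha\to2$ in $W$ in any manner.

Let $\Psi_\alpha$ and $\tilde\Psi_\alpha$ be the inverses of the repelling coordinates of $P_\alpha$ and $G_{\lambda_\alpha}$. They extend by the dynamics to entire functions. There is $R$ such that $\Psi_\alpha(w)$ lies in the immediate basin whenever $\re w<-R$, $|\im w|>R$ and $\alpha$ is near $2$. Fix such a $w$. For large $n$ the equation $y_\alpha=\Psi_\alpha(w-n)$ has a unique solution $\alpha_n$ near $2$, and $\alpha_n\to2$.

We claim that $\alpha_n\in W$. Move $w-n$ vertically away from the real axis. The solution moves continuously near $2$, with both critical points in the basin, until $|\arg Z(y_\alpha)|<2\pi/3$. The parameters for which $Z(y_\alpha)$ is large and in this sector form a connected set meeting $(0,2)$, on which both critical points lie in the basin. This proves the claim.

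By \eqref{kappa}, the repelling coordinate of $h_{\alpha_n}(y_{\alpha_n})$ is $w-n+\kappa+o(1)$. Iterating $n$ times and passing to the limit gives
\begin{equation}\label{horn}
h_2(\Psi_2(w))=\tilde\Psi_2(w+\kappa)\qquad(\re w<-R,\ |\im w|>R).
\end{equation}

\emph{An entire extension.} The critical values of $P_2$ are $0$ and $-4/27$. Let $g$ be the inverse branch of $P_2$ on $\Omega=\C\setminus(-\infty,0]$ that preserves the positive axis. It maps $\Omega$ into itself, and its iterates tend to $0$ in the repelling direction of $P_2$. So the repelling coordinate extends to a holomorphic function $\Phi$ on $\Omega$. Put $\psi=\tilde\Psi_2(\Phi+\kappa)$. Then
\begin{equation}\label{func}
\psi=G_{\lambda_2}\circ\psi\circ g\quad\text{on }\Omega.
\end{equation}
The immediate basin $B$ of $P_2$ is symmetric and simply connected, and contains $(-1,0)$. By \eqref{horn}, $\psi=h_2$ on both components of $B\setminus\R$. Thus $\psi$ extends across $(-1,0)$, and then across $0$, near which it is bounded.

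The branch $g$ continues analytically across $(-\infty,-4/27)$ from either side, with nonreal values. By \eqref{func}, $\psi$ also continues from either side. Its two boundary values are analytic on this interval and agree on $(-1,-4/27)$, so they agree throughout. Hence $\psi$ is entire.

\emph{Contradiction.} The equation $(P_2(z)-P_2(z'))/(z-z')=0$ defines the conic
\[
z^2+zz'+z'^2+2z+2z'+1=0,
\]
which is isomorphic to $\C^*$. Near its point $(-1/3,-1/3)$ we have $F(\psi(z))=F(\psi(z'))$, because a realization conjugates the model to $F$. So this identity holds on the whole conic. Since $F(z+n)=F(z)+2n$, the function $\psi(z)-\psi(z')$ omits every nonzero integer there. By Picard's theorem it is constant, hence zero. This contradicts the injectivity of $h_2$ near $-1/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disc}]
The polynomials $P_\alpha$ with $0<\alpha<1$ form an arc of $\partial\cH$. For small $t>0$, the polynomial $P_\alpha+t$ has two conjugate fixed points near $0$, with multipliers $m$ and $\bar m$. The sum $2\re\frac1{1-m}$ of their indices tends to $1/\alpha^2>1$ as $t\to0$. So $|m|<1$, each of them attracts a critical point, and $P_\alpha+t\in\cC_+$.

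Suppose that $\Lambda|_{\cC_+}$ is continuous at $P_\alpha$. The corresponding fixed points of $G_{\Lambda(P_\alpha+t)}$ have the same multipliers, because hybrid conjugacies are conformal on basins. By \eqref{limit} and Lemma \ref{uniqueK}, they converge to $x_\alpha$. The sum of their indices therefore tends to $\iota(\alpha)$, so $\iota(\alpha)=1/\alpha^2$. By Lemma \ref{hol} and Proposition \ref{index}, this happens only on a discrete subset of $(0,1)$.

Finally, $M_\tau^+$ is compact, so continuity of $\chi$ on it would imply continuity of the inverse.
\end{proof}

\section{Open questions}

The real cubic connectedness locus is not locally connected \cite{EY}, and Dezotti's pictures suggest the same for $M_\tau^+$. Because of Theorem \ref{disc}, this cannot simply be transferred by $\chi$, and we have not proved it.

For complex $P$, Lemma \ref{uniqueK} shows that $\Lambda(P)$ determines $P$ up to affine conjugacy, that is, up to replacing $P$ by $-P(-z)$. We have removed this last ambiguity only for real polynomials. We also do not know whether the cubic-like restrictions can be chosen with moduli bounded below independently of $\tau$.

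\end{document}
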